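\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Superpotentials of Scalar Curvature Type: the Complete List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all superpotentials of scalar curvature type of the cohomogeneity one Ricci-flat equations for every non-flat compact connected principal orbit $G/K$ with multiplicity-free isotropy representation. This removes the connectedness, non-maximality and dimension hypotheses from the classification of Dancer and Wang. Apart from flat factors there are twelve normal forms. We also answer their uniqueness question for the exceptional Aloff--Wallach spaces.
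\end{abstract}

\maketitle

\section{\bf The Problem and the Classification}

Dancer and Wang classified superpotentials of scalar curvature type, under several extra hypotheses, in \cite{DW1}, \cite{DW2} and \cite{DW3}. We first recall the problem and their results, and then state the classification without those hypotheses.

Let $G$ be a compact Lie group and $K$ a closed subgroup with $G/K$ connected, almost effective and of dimension $n$. Fix a bi-invariant metric $Q$ and write $\g=\kf\oplus\p_1\oplus\dots\oplus\p_r$. Throughout, the $\p_i$ are \emph{pairwise inequivalent} irreducible real $K$-modules, of dimensions $d_i$. The invariant metrics are $\sum X_i^2Q|_{\p_i}$ with $X_i=e^{q_i/2}$. Put $y_i=X_i^{-1}$, $X^c=\prod X_i^{c_i}$ and $d=(d_1,\dots,d_r)$. By \cite{WZ}, the scalar curvature is
\[
S=\sum_{w\in\W}A_wX^{2w},\qquad A_w\neq0,
\]
where each \emph{weight} $w\in\W$ has one of the forms
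\[
\wt{k}=-e_k\quad\text{(type I)},\qquad \wt{i|jk}=e_i-e_j-e_k,\ \ i\neq j,k\quad\text{(type II if $j\ne k$, type III if $j=k$)}.
\]
We assume $S\not\equiv0$, that is, $G/K$ is not a torus. An index is \emph{flat} if it occurs in no weight.

A \emph{superpotential} is a global solution $u(q)$ of
\[
J(\nabla u,\nabla u)=e^{d\cdot q}S,\qquad J(p,p)=\frac{(\sum p_i)^2}{n-1}-\sum\frac{p_i^2}{d_i}.
\]
It singles out a first order subsystem of the Ricci-flat equations on $I\times G/K$. It is of \emph{scalar curvature type} if it is a finite real linear combination of exponentials $e^{\bar c\cdot q}$, with arbitrary $\bar c\in\R^r$. We ignore additive constants.

Suppose $u=2X^df$, where $f=\sum_{c\in\C}F_cX^c$, all $F_c\ne0$, and $\sum c_i=-1$ for $c\in\C$. With $\theta_i=X_i\,\partial/\partial X_i$ the equation becomes
\begin{equation}\label{main}
B(f,f)=S,\qquad\text{where}\quad B(p,p')=pp'-\sum_i\frac{\theta_ip\;\theta_ip'}{d_i}.
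\end{equation}
Call $c$ \emph{null} if $\sum c_i^2/d_i=1$, and let $P={\rm conv}(\C)$.

All three papers of Dancer and Wang assume that there is no flat index. The case where $P$ has no null vertex is treated in \cite{DW1} for connected $G$ and $K$. For null vertices they prove the following.

\begin{thm}[Dancer--Wang]\label{DW}
Suppose that there is no flat index and that $P$ has a null vertex. Assume either that
\begin{enumerate}
\item[(a)] $r\ge4$, and no type II weight involves an index $i$ with $d_i=1$; or that
\item[(b)] $r\in\{2,3\}$, and $\kf$ is not a maximal ${\rm Ad}_K$-invariant subalgebra of $\g$.
\end{enumerate}
Then, after a permutation of the indices, $\C$ is one of
\begin{gather*}
\{\wt1,\wt{1|22}\}\ \text{with}\ \tfrac1{d_1}+\tfrac4{d_2}=1,\qquad
\{\wt2,(2,-3)\}\ \text{with}\ \tfrac4{d_1}+\tfrac9{d_2}=1,\\
\{\wt1,\wt{1|22},\dots,\wt{1|rr}\}\ \text{with}\ d_1=1,\qquad
\{\wt{1|23},\wt{2|13},\wt{3|12}\}\ \text{with}\ \textstyle\sum\frac1{d_i}=1.
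\end{gather*}
\end{thm}

Part (a) is \cite[Theorem 2.1 and Remark 2.4]{DW2}; its condition on the weights is automatic for connected $K$. Part (b) is the main result of \cite{DW3}, Theorem 1.14 with Remark 1.15. That theorem lists $\W$ and $d$ and asserts uniqueness, and we have written down the exponents of the unique solutions. The authors ask there for the connectedness hypothesis to be removed from the classification. See \cite{Wa} for a survey and \cite{QW} for the analogous problem for Ricci solitons.

Write $T_{ijk}=X_iy_jy_k+X_jy_iy_k+X_ky_iy_j$.

\begin{thm}\label{A}
Suppose that $G/K$ has no flat index. Then the superpotentials of scalar curvature type are exactly the functions $2X^df$, where $f$ satisfies \eqref{main} and appears in the following table after a permutation of the indices and a substitution $X_i\mapsto\lambda_iX_i$ with $\lambda_i\in\R\setminus\{0\}$.
\[
\begin{array}{rll}
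&d&f\\[2pt]\hline
(1)&r=1,\ d_1\ge2&y_1\\
(2)&r=2,\ d_1\ge2,\ \frac1{d_1}+\frac4{d_2}\ge1&y_1+X_1y_2^2\\[2pt]
(3)&r=2,\ \frac4{d_1}+\frac9{d_2}=1&y_2-X_1^2y_2^3\\[2pt]
(4)&r\ge2,\ d_1=1&y_1+X_1(y_2^2+\dots+y_r^2)\\
(5)&(1,2)&y_2+X_1y_2^2\\
(6)&(1,2,4)&(X_1+X_2)y_3^2+2y_2-X_1y_2^2\\
(7)&(1,1,1,4)&(X_1+X_2+X_3)y_4^2+2(y_1+y_2+y_3)-T_{123}\\
(8)&r=3,\ \sum\frac1{d_i}\ge1&T_{123}\\[2pt]
(9)&r=4,\ d_4=1&T_{123}+X_4(\gamma_1y_1^2+\gamma_2y_2^2+\gamma_3y_3^2)\\
(10)&(1,1,1)&T_{123}-2(y_1+y_2+y_3)\\
(11)&(1,1,1,2,2)&T_{123}+T_{245}+T_{345}-2y_1-\frac12X_1(y_4^2+y_5^2)\\
(12)&(1,1,1,1,1,1)&T_{123}+T_{156}+T_{246}-T_{345}
\end{array}
\]
In $(9)$ the $\gamma_j$ have sum zero, are not all zero, and vanish unless $d_j=2$.

In particular, such a superpotential exists if and only if $S$ equals $B(f,f)$ for an entry of the table, up to permuting and rescaling the variables.
\end{thm}

\begin{thm}\label{B}
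If $G/K$ has flat indices, the superpotentials of scalar curvature type are:
\begin{enumerate}
\item[(i)] the functions $2X^df$ with $f$ as in Theorem \ref{A}, in the non-flat variables;
\item[(ii)] when $S$ comes from entry $(1)$ or $(5)$, the functions obtained from those in {\rm(i)} by replacing the term belonging to the type I weight $w$ by $Fe^{\bar a\cdot q}+F'e^{\bar c\cdot q}$. Here $\bar a,\bar c$ are $J$-null, $\bar a+\bar c=d+w$ and $2FF'J(\bar a,\bar c)=A_w$. For entry $(5)$ both are also $J$-orthogonal to $d+\wt{1|22}$.
\end{enumerate}
\end{thm}

\begin{rmk}
(a) The entries with a null vertex are (3), (4) and the equality cases of (2) and (8). So the conclusion of Theorem \ref{DW} holds with neither (a) nor (b) assumed.

(b) What is new is the completeness of the list, rather than the individual functions. Entries (1)--(6) and cases of (8)--(10) appear in \cite{DW1}. Entry (8) with $d=(1,m,m)$ gives the Stenzel metrics \cite{C1}. Entries (6), (7), (9), (11) and (12) have the shape of the ${\rm Spin}(7)$ and $G_2$ systems of \cite{BGGG}, \cite{C2}--\cite{C4} and \cite{KY}.

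(c) As in \cite[Theorem 1.14]{DW3}, the answer is given in terms of $d$ and $S$. We do not claim that every $d$ allowed in the table is realised by a homogeneous space. We do not treat a nonzero Einstein constant, or superpotentials that are not exponential sums.
\end{rmk}

\section{\bf Overview of the Proof}

We call $\wt{i|kk}\in\W$ a \emph{loop} from the \emph{source} $i$ into $k$. We call $\{i,j,k\}$ a \emph{triple} if $\wt{i|jk}\in\W$ is of type II. An index $i$ is \emph{thin} if $d_i=1$, and \emph{toral} if it is not flat and $\wt i\notin\W$. Let $[ijk]\ge0$ be the symmetric structure constants of \cite{WZ}. We use three facts.

\begin{enumerate}
\item[(F1)] We have $A_{\wt{i|kk}}=-\frac14[ikk]$, $A_{\wt{i|jk}}=-\frac12[ijk]$ for $j\neq k$, and
\[
A_{\wt k}=d_k\,{\rm cas}_k+\tfrac14[kkk]+\sum_{i\ne k}[ikk]+\sum_{\text{triples }\{k,l,m\}}[klm],
\]
where ${\rm cas}_k\ge0$ is the Casimir constant \cite[Lemma 1.5]{WZ}. Thus $\wt k\in\W$ whenever some weight has a negative $k$th entry, and toral indices occur only as sources of loops. For thin $k$ only the last sum survives.
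\item[(F2)] The sources of the loops into $k$ embed in $\Lambda^2\p_k$, so their dimensions add up to at most $\binom{d_k}2$. Hence a thin index receives no loop. If $d_k=2$, there is at most one loop into $k$, and its source is thin. If $d_k=3$, a source $i$ has $\p_i\cong\Lambda^2\p_k$, so $\Lambda^2\p_i\cong\p_i$ and $i$ receives no loop. If $d_k=4$, no source has dimension $5$, since $\Lambda^2\p_k$ splits as $3+3$ under a subgroup of index at most $2$.
\item[(F3)] The indices $l$ for which $\{k,m,l\}$ is a triple satisfy $\sum d_l\le d_kd_m$. If $k$ is thin, then $\p_k\otimes\p_m$ is irreducible. So there is at most one $l$, possibly $l=m$, with $\wt{k|ml}\in\W$, and then $d_l=d_m$. We call this the \emph{partner rule}.
\end{enumerate}

Put $(a,c)=\sum a_ic_i/d_i$, $|c|^2=(c,c)$ and $B(a,c)=1-(a,c)$. Then $B(X^a,X^c)=B(a,c)X^{a+c}$. On the hyperplane $H=\{\sum c_i=-1\}$ we have $B(a,c)=J(d+a,d+c)$. We write $a\perp c$ if $B(a,c)=0$, and call $c$ \emph{timelike} or \emph{spacelike} if $|c|<1$ or $|c|>1$. On the ball $\BB=\{c\in H:|c|\le1\}$ the form $B(a,c)$ is positive, unless $a=c$ is null.

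The first step extends the argument of \cite[Theorem 1.5]{DW2}.

\begin{prop}\label{plane}
A superpotential of scalar curvature type is either as in Theorem \ref{B}{\rm(ii)}, or equals $2X^df$ with $\C\subset H$ and $f$ independent of the flat variables.
\end{prop}

\begin{proof}
In this proof orthogonality refers to $J$. Let $\xi$ be a generic affine function vanishing on $\{\frac12(d+c):c\in H,\ c_i=0\text{ for flat }i\}$. Suppose that $\xi$ is not zero on all exponents of $u$. Choose its sign so that $\max\xi\ge|\min\xi|$ on the exponents.

The $\xi$-highest terms solve the equation with right side zero. So the vertices of their convex hull are null, and adjacent vertices are orthogonal, hence proportional. Therefore there is a single highest exponent $\bar c$, and it is null.

By (F1), $\W$ contains a timelike vector or two null vectors, so some exponent is not orthogonal to $\bar c$. Let $\bar a$ be a highest such exponent. Then $\bar a+\bar c$ is not the sum of any other pair of exponents, so it lies in $d+\W$ and $\xi(\bar a)=-\xi(\bar c)$. By symmetry $\bar a$ is the unique lowest exponent and is null. All other exponents are orthogonal to both $\bar a$ and $\bar c$, and so span a negative definite space.

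Among these other exponents, one which is extreme and has maximal $|\xi|>0$ would give a square that cannot be cancelled. So they all have $\xi=0$. Thus one weight $w$ has $d+w=\bar a+\bar c$, and the other weights are spacelike and orthogonal to $w$. By (F1), $w=\wt k$ and the others are loops into $k$. Orthogonality gives $d_k=2$, so there is at most one loop. The remaining terms of $u$ have spacelike exponents, so the vertices of their convex hull come from that loop. This is case (ii). It needs a flat index, since $r\ge2$, and $r\ge3$ if the loop is present.
\end{proof}

Flat summands are central in $\g$. If $Q$ is chosen rational on the centre, they generate with $K$ a closed subgroup $K'$, and $G/K'$ has the same $S$ and no flat index. The functions in Theorem \ref{B}(ii) are solutions by substitution. So Theorem \ref{B} follows from Theorem \ref{A}. \emph{From now on there is no flat index and $f$ solves \eqref{main}.}

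Let $\Pi={\rm conv}(\W)\subset P$. For a face $\F$ of $P$, the sum $f_\F$ of the terms on $\F$ solves \eqref{main} with the corresponding part of $S$. So a vertex of $P$ is either null and not a weight, or a timelike weight of type I, or a spacelike weight of type II or III. We use two results of Dancer and Wang, which do not depend on connectedness of $G$ or $K$.

\begin{lem}\label{old}
{\rm(i)} Every element of $\C\setminus\Pi$ is a null vertex of $P$ \cite[Proposition 3.3]{DW2}.

{\rm(ii)} If both ends of an edge of $P$ are weights and the edge contains no other weight, then the ends are orthogonal \cite[Theorem 3.5]{DW1}, \cite[Proposition 3.7]{DW2}.
\end{lem}

Call a vector \emph{small} if it has the form $\wt k$ or $\wt{i|jk}$. These are the integer points of $H$ with $\sum|c_i|\le3$. Put $\N=\C\setminus\Z^r$.

\begin{lem}\label{res}
Let $\xi$ be a linear functional and $\F$ the face of $P$ on which it is maximal.
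\begin{enumerate}
\item[(i)] Suppose that $\xi$ is generic and $\F=\{v\}$ with $v\in\Z^r$. Let $\Lambda\supset2\Z^r$ be a subgroup of $\R^r$. Then the $\xi$-highest element $b$ of $\C\setminus(v+\Lambda)$, if there is one, satisfies $b\perp v$.
\item[(ii)] If $\C\cap\F\subset\Z^r$, and $p$ is the sum of the $\xi$-highest terms of $f$ with exponents in $\N$, then $B(f_\F,p)=0$.
\item[(iii)] $\N\subset\BB$. Hence every spacelike element of $\C$ is small and lies in $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $v+b\notin\Lambda\supset2\W$, and $v+b$ is not the sum of any other pair in $\C$. In (ii), $2B(f_\F,p)$ is the highest non-integral part of $B(f,f)$.

For (iii), choose $b\in\N$ with $|b|$ maximal, and let $\xi$ be a small generic perturbation of $(b,\cdot)$. Then $b$ is the highest element of $\N$, and the highest vertex $v$ has $(v,b)\ge|b|^2$. If $v\in\N$, then $v=b$ is null. Otherwise $(v,b)=1$ by (i). The last assertion now follows from Lemma \ref{old}(i).
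\end{proof}

\begin{lem}\label{grow}
Parametrise an edge of $P$ affinely by $t\ge0$, with an end at $t=0$. Suppose that the next element of $\C$, at $t=\delta$, is timelike, and that the end is either null or a spacelike vector orthogonal to it. Suppose that no weight lies in $(\delta/2,\mu)$ and that the elements of $\C$ in $(0,2\mu)$ lie in $\BB$. Then these elements are exactly the multiples of $\delta$ in $(0,2\mu)$, and
\[
F_{j\delta}/F_0=-a_j(-F_\delta/F_0)^j\quad\text{with }a_j>0.
\]
\end{lem}

\begin{proof}
For $\delta<t<2\mu$ we have $B(0,t)>0$ and
\[
2B(0,t)F_0F_t=-\sum_{0<s<t}B(s,t-s)F_sF_{t-s}.
\]
By induction the sum vanishes unless $t$ is a multiple of $\delta$. In that case its terms have one sign, and the term $s=\delta$ is nonzero.
\end{proof}

Section 3 excludes a maximal $\kf$ for $r=2,3$. Section 4 shows that $\C$ consists of small vectors if some triple contains a thin index. Section 5 does the same if there is no such triple and no null vertex. Theorem \ref{DW} covers all other cases. Finally, Section 6 finds all solutions with small exponents.

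\section{\bf Case of a Maximal Isotropy Algebra}

\begin{lem}\label{four}
No edge of $P$ contains both of the loops $\wt{k|ii}$ and $\wt{i|kk}$.
\end{lem}

\begin{proof}
Such an edge contains the weights $\wt{k|ii},\wt i,\wt k,\wt{i|kk}$, which we place at $t=0,1,2,3$. By (F2), $d_i,d_k\ge4$, and one of the loops can be spacelike only if $\{d_i,d_k\}$ is $\{4\}$ or $\{4,6\}$. Each end is a spacelike loop or a null vertex beyond a loop.

\case{Both ends null.} Let the ends be at $-\tau$ and $3+\tau'$, with $\tau,\tau'>0$. Then
\[
\frac{(2+\tau)^2}{d_i}+\frac{(1+\tau)^2}{d_k}=1=\frac{(1+\tau')^2}{d_i}+\frac{(2+\tau')^2}{d_k}.
\]
So $1+\tau-\tau'$ and $1+\tau'-\tau$ have the same sign, and $|\tau-\tau'|<1$.

Take $F_{-\tau}>0$. The next element is $\tau$, and $F_\tau<0$ because loops have negative coefficients. By Lemma \ref{grow}, the elements of $\C$ in $(-\tau,2+\tau)$ are the odd multiples of $\tau$, and their coefficients are negative. In the same way, the coefficients in $(1-\tau',3+\tau')$ have sign opposite to $F_{3+\tau'}$. The two intervals overlap in a length greater than $2\tau$, so they share an element of $\C$.

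Hence both end coefficients are positive and all others are negative. The sum of the two ends therefore has a positive coefficient in $B(f,f)$. But this sum lies strictly between $2$ and $4$, so it is not twice a weight.

\case{$d_i=d_k=4$.} The ends are $0$ and $3$, and the point orthogonal to $0$ is $1/3$. By Lemma \ref{res}(i) with $\Lambda=2\Z^r$, it is the next element of $\C$. Lemma \ref{grow}, applied from both ends, shows that the exponents on the edge are the multiples of $1/3$.

Replacing $F_t$ by $\pm(-1)^{3t}F_t$ preserves the equation on the edge, so we may assume $F_0>0>F_{1/3}$. Then $F_t<0$ for $0<t<2$. Since $F_{4/3}$ and $F_{5/3}$ are both negative, the lemma applied from the other end gives $F_3>0$ and $F_t<0$ for $1<t<3$. The sum of the ends gives a contradiction as before.

\case{$(d_i,d_k)=(4,6)$.} The end $t=0$ is spacelike. The $i$th coordinate of the other end is a root of $5x^2+4x-10$, so it is irrational. By Lemma \ref{res}(i) with $\Lambda=\mathbb Q^r$, the first irrational exponent is orthogonal to the end $t=0$. But that orthogonal point is rational.
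\end{proof}

\begin{prop}\label{maximal}
If $r\in\{2,3\}$ and $\kf$ is a maximal ${\rm Ad}_K$-invariant subalgebra, then \eqref{main} has no solution.
\end{prop}

\begin{proof}
For every proper nonempty set $I$ of indices, maximality gives a weight $\wt{j|ii'}$ with $i,i'\in I$ and $j\notin I$. So every index receives a loop, and Lemma \ref{four} settles $r=2$.

Let $r=3$. By (F2) all $d_i\ge4$, and each coordinate takes the value $1$ on $\W$. Given a functional $\sum\xi_ic_i$ that is nonconstant on $H$, let $I$ be the set of indices with $\xi_i$ minimal. The corresponding weight is higher than every type I weight. So the type I weights are interior points of $\Pi$.

\case{A. Some $d_k=4$.} Let $v=\wt{i|kk}$ be a loop and $j$ the third index. By (F2), $d_i\in\{4,6\}$ and $\wt{j|kk}\notin\W$. The point $v$ is a vertex of $P$, since $(v,\cdot)$ is less than $|v|^2$ on the other weights and on $\BB$. Let $E$ be the edge at $v$ along which $c_j$ increases; it exists because $\wt k$ is interior. The only possible weights with $c_j>0$ are $\wt{j|ik}$ and $\wt{j|ii}$.

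Suppose $E$ contains one of them, $w$, and use $t=c_j$ as parameter. We have $B(v,v)=-1/d_i$ and $B(v,w)>\frac12$. By Lemma \ref{old}(ii), the other end of $E$ is null. The element of $\C$ next to $v$ is not $2w-v$, which is spacelike and not small. So it is orthogonal to $v$, and lies at some $t=\delta<1/3$. By Lemma \ref{grow}, $\C$ has at least two points with $1<t<2$. This contradicts Lemma \ref{old}(i).

So $v$ is the only weight on $E$. The other end $c$ is then null, and is orthogonal to its neighbour on $E$, hence to $v$. Thus
\[
(c_i,c_j,c_k)=(d_is/2,\ 1-s-d_is/2,\ s-2),
\]
and $|c|=1$ gives $s>0$, so $0<c_j<1$. Along the second edge at $c$ the coordinate $c_j$ still increases. That edge is not tangent to $\BB$, so the neighbour of $c$ on it is $2w-c$ for a weight $w$ with $w_j=1$. This neighbour lies outside $\Pi$, so it is null, which means $(c,w)=|w|^2$.

For $w=\wt{j|ii}$ this fails, as $(c,w)<1/d_j$. For $w=\wt{j|ik}$ it reads
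\[
\tfrac14-\tfrac1{d_i}=\tfrac34s+(1-c_j)/d_j.
\]
Hence $d_i=6$ and $s=d_j/(9d_j+48)$. The condition $|c|=1$ becomes $60s^3-40s^2+17s-1=0$. This cubic is increasing and has its root between $1/15$ and $1/12$. A rational root would be the reciprocal of a divisor of $60$, so there is none.

\case{B. All $d_i\ge5$.} No weight is spacelike, so all vertices are null and $\C\subset\BB$. The weights on an edge $E=[c,a]$ have negative coefficients. Let $F_c>0$. Working along $E$ from $c$, as in Lemma \ref{grow}, we find that all other coefficients on $E$ are negative. Working from $a$, all coefficients other than $F_a$ are positive. So $f_E=F_cX^c+F_aX^a$ with $F_cF_a<0$, and the midpoint $w$ is the only weight on $E$. Hence $P$ has an even number of edges, so at least four. Since $|c|=|a|$, the edge $E$ is the face on which $(w,\cdot)$ is maximal.

Let $p$ be the part of $f$ on the nearest line parallel to $E$. Then $2B(f_E,p)$ is the part of $S$ halfway between the two lines, and no weight other than $w$ is nearer to $E$. We claim that it has a positive coefficient.

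Suppose not, and take a maximal string $b_0,\dots,b_m$ of exponents of $p$ with $b_{h+1}=b_h+a-c$. The coefficients at $c+b_0,\dots,c+b_m$ show in turn that all $F_{b_h}<0$. The coefficient at $a+b_m$ is then positive, which proves the claim.

So, apart from $w$, no weight has a larger value of $(w,\cdot)$ than every type I weight. If $w=\wt{i|kk}$, this excludes $\wt{j|kk}$ and $\wt{i|jk}$. Hence if there is a triple, all midpoints are of type II. If there is none, the midpoints are loops into distinct indices. In either case $P$ has at most three edges, a contradiction.
\end{proof}

\section{\bf Case of a Thin Index in a Triple}

\begin{prop}\label{thin}
If some triple contains a thin index, then all elements of $\C$ are small.
\end{prop}

\begin{proof}
Call the thin index $0$. By the partner rule, its triples are $\{0\}\cup\nu$ for disjoint pairs $\nu=\{m,l\}$ with $d_m=d_l=:d_\nu$. Put $e^{z_\nu}=X_m/X_l$ and $\partial_\nu=\partial/\partial z_\nu$. Decompose each exponent as
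\[
c=c^\circ+\sum s_\nu(e_m-e_l),\qquad c^\circ_m=c^\circ_l,\qquad\text{so that}\quad|c|^2=|c^\circ|^2+\sum2s_\nu^2/d_\nu .
\]

All vertices of $P$ have $|c_0|\le1$. For $0\le\lambda\le2$, let $f^{(\lambda)}$ be the part of $f$ with $c_0=\lambda-1$. Exponents with $c_0=\pm1$ are spacelike or equal to $\wt0$, so they are small and lie in $\Pi$. Hence
\[
f^{(0)}=y_0\Big(\alpha+\sum(t_\nu e^{z_\nu}+t'_\nu e^{-z_\nu})\Big),\qquad t_\nu^2={t'_\nu}^2=d_\nu[0ml]/4 .
\]
The coefficient of $y_0^2$ gives $\sum4t_\nu t_\nu'/d_\nu=A_{\wt0}=\sum[0ml]$. Therefore
\begin{equation}\label{sym}
t'_\nu=t_\nu .
\end{equation}
With $\omega_\nu=4t_\nu/d_\nu\neq0$, a function $p$ with $c_0=\lambda-1$ satisfies $B(f^{(0)},p)=y_0L_\lambda p$, where
\[
L_\lambda=\lambda\Big(\alpha+\sum2t_\nu\cosh z_\nu\Big)-\sum\omega_\nu\sinh z_\nu\,\partial_\nu .
\]
This operator preserves $c^\circ$ and the classes of the $s_\nu$ modulo $\Z$.

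Suppose $p\neq0$ has a single $c^\circ$ and $L_\lambda p=0$. The extreme terms show that in each class $s_\nu$ runs from $-n_\nu/2$ to $n_\nu/2$, where $n_\nu=\lambda d_\nu$. So $n_\nu$ is an integer, and
\begin{equation}\label{R}
p=X^{c^\circ}\prod\cosh^{n_\nu}(z_\nu/2)\;R(\zeta),\qquad\zeta_\nu=\tanh(z_\nu/2),
\end{equation}
for a polynomial $R$ of degree at most $n_\nu$ in $\zeta_\nu$. On functions of this form $L_\lambda$ acts on $R$ as $\lambda\mu-\sum\omega_\nu\zeta_\nu\,\partial/\partial\zeta_\nu$, where $\mu=\alpha+2\sum t_\nu$. Give $\zeta_\nu$ the degree $\omega_\nu$. Then $L_\lambda p=0$ says that $R$ is homogeneous of degree $\lambda\mu$.

\case{A. Only $\lambda=0,1,2$ occur.} Suppose not, and take the least non-integer $\lambda$ that occurs. The exponents of $f^{(\lambda)}$ lie in $\BB$. Since $S$ has no terms with $X_0$-degree in $(-2,0)$, we have $L_\lambda f^{(\lambda)}=0$. If $\lambda>1$, then $d_\nu\ge2$, and an exponent with $2s_\nu=n_\nu$ has $|c|^2\ge\lambda^2d_\nu/2>1$. So $\lambda<1$.

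Choose an extreme point among the vectors $c^\circ$ of $f^{(\lambda)}$. Let $p$ be the corresponding part, written as in \eqref{R}, and put $\beta=B(c^\circ,c^\circ)$. The terms of $X_0$-degree $2\lambda-2$ give
\[
2y_0L_{2\lambda}p_2+B(p,p)=0,
\]
where $p_2$ is a part of $f^{(2\lambda)}$ with all $s_\nu$ integral. Its extreme terms have $|s_\nu|\le n_\nu$, so $p_2$ has the form \eqref{R} with $2n_\nu$ in place of $n_\nu$.

On $R$, the derivative $\partial_\nu$ acts as $\frac12(U_\nu+D_\nu)$, where $D_\nu=\partial/\partial\zeta_\nu$ and $U_\nu=n_\nu\zeta_\nu-\zeta_\nu^2D_\nu$. So $B(p,p)$ corresponds to the polynomial $\beta R^2-\sum(U_\nu R+D_\nu R)^2/(2d_\nu)$. The image of $L_{2\lambda}$ has no component of degree $2\lambda\mu$, and therefore
\[
\beta R^2=\sum_\nu\frac{U_\nu R\cdot D_\nu R}{d_\nu}.
\]
Put $\phi(a)=\sum a_\nu(n_\nu-a_\nu)/d_\nu$. The last identity gives $\phi(a)=\beta$ at each vertex $a$ of the Newton polytope of $R$. As $\phi$ is concave, $\phi(a)\ge\beta$ for every monomial $\zeta^a$ of $R$.

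Declare the $\zeta^a$ orthogonal, with $\|\zeta^a\|^{-2}=\prod\binom{n_\nu}{a_\nu}$. Then $U_\nu$ is the adjoint of $D_\nu$, so $\partial_\nu$ is self-adjoint. Also $U_\nu R$ and $D_\nu R$ are orthogonal, having different degrees, and
\[
(U_\nu D_\nu+D_\nu U_\nu)\zeta^a=\big(2a_\nu(n_\nu-a_\nu)+n_\nu\big)\zeta^a .
\]
It follows that $\sum(2/d_\nu)\|\partial_\nu R\|^2>\beta\|R\|^2$. The exponential terms of $p$ are joint eigenvectors of the $\partial_\nu$, so one of them has $\sum2s_\nu^2/d_\nu>\beta$. Its exponent is spacelike, a contradiction.

\case{B. The exponents of $f^{(1)}$.} Now $L_1f^{(1)}=0$. So each exponent has $c_m-c_l\in d_\nu+2\Z$ and $|c_m-c_l|\le d_\nu$, and the bound is attained for each $c^\circ$ that occurs.

We also have $B(f^{(2)},f^{(1)})=0$, and $m,l$ occur in $f^{(2)}$ only in the term $X_0y_my_l$. In each class modulo $2$, the least value of $c_m+c_l$ in $f^{(1)}$ must therefore be $-d_\nu$. So $c_m$ and $c_l$ are integers whose sum has the parity of $d_\nu$.

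If some $d_\nu=1$, then every exponent is spacelike or equal to $\wt m$ or $\wt l$, and so is small.

Let all $d_\nu\ge2$, and fix $c^\circ$. An exponent with $c_m-c_l=d_\nu$ is spacelike, hence small. So $d_\nu\le3$, and all exponents $c$ with this $c^\circ$ are integral. If such a $c$ is not small, it is null, and this forces $c_m=c_l=0$ for each pair with $d_\nu=2$.

If all $d_\nu=2$, then $c=c^\circ$ is the midpoint of two small vectors, so it is small. If some $d_\nu=3$, the small exponent is $\wt{m|ll}$, so $c^\circ=-\frac12(e_m+e_l)$ and no other pair has dimension $3$. Then $c$ is supported on $\{m,l\}$ with $|c_m-c_l|\le3$, and again it is small.
\end{proof}

\section{\bf Case of No Null Vertex}

\begin{lem}\label{chord}
Let $E=[\wt{m|kl},\wt{l|km}]$ be an edge of $P$, with $d_k\ge2$. Suppose that $p\ne0$ has its exponents on a line parallel to $E$ on which $c_k>-d_k$, and that $B(f_E,p)=0$. Then its extreme exponents $b,b'$ satisfy
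\[
b\perp\wt{m|kl},\qquad b'\perp\wt{l|km},\qquad b-b'=h(e_m-e_l)\ \text{ with }h\ge2 .
\]
\end{lem}

\begin{proof}
Orthogonality follows from the extreme terms. On each line, measure arclength $s$ from the point nearest to the origin, and regard $f_E$ and $p$ as sums of terms $e^{sx}$. Put $\kappa^2=1-1/d_k$ and $\beta=1+b_k/d_k>0$. The ends of $E$ are at $\pm\tau$ with $\tau>\kappa>0$, and
\[
\kappa^2f_E^2-f_E'^2=A-a(e^{2\tau x}+e^{-2\tau x}),\qquad\beta f_Ep=f_E'p',
\]
with $A,a>0$. By Lemma \ref{res}(i) the exponents of $f_E$ are rational points. So $f_E$ is a Laurent polynomial in some $z=e^{\epsilon x}$. So is $p$, up to an exponential factor, since it solves a first order linear equation.

If $f_E$ and $f'_E$ had a common zero, then $A=2a$, and all zeros of $f_E'\pm\kappa f_E$ would lie on $|z|=1$. The two extreme coefficients of each of these polynomials would then have equal modulus. This gives $|F_\tau|(\tau\pm\kappa)=|F_{-\tau}|(\tau\mp\kappa)$ for both signs, which is impossible.

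So at each zero of $f'_E$ we have $f_E\neq0$. The second equation shows that the zero is simple and that $p$ vanishes there. Thus $f_E'$ divides $p$, and $h\ge2$.
\end{proof}

\begin{prop}\label{nonnull}
If no triple contains a thin index and $P$ has no null vertex, then all elements of $\C$ are small.
\end{prop}

\begin{proof}
Here $P=\Pi$, so we must show that $\N$ is empty. Suppose not. By Lemma \ref{res}, no type I weight is a vertex, so all vertices are spacelike.

Let $\F$ be the face on which all toral coordinates vanish. It contains $\wt k$ for every non-toral $k$, and each such $k$ has $d_k\ge2$. A segment between two weights can contain another weight only if it lies in one of
\[
[\wt{k|ii},\wt{i|kk}],\qquad[\wt{i|jj},\wt{i|kk}],\qquad[\wt{m|kl},\wt{l|km}] .
\]
By Lemmas \ref{old} and \ref{four}, each edge of $\F$ is of the second or third kind, or has orthogonal ends.

Let $v=\wt{i|kk}$ be a loop in $\F$, so $d_k\ge3$. Since $\wt i\in\F$, some edge of $\F$ at $v$ decreases $c_i$. Its other end is orthogonal to $v$, and so is a loop $\wt{j|kk}$ with $d_k=4$. Thus loops in $\F$ go only into indices of dimension $4$, and each such index receives none or at least two. In the latter case one source has dimension at most $3$, by (F2).

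So some non-toral index $k$ receives no loop in $\F$. For any such $k$, the face $c_k=-1$ of $\F$ is the convex hull of $\wt k$ and the weights $\wt{m|kl}$. As $\wt k$ is not a vertex, there are such weights. They are vertices, hence spacelike. Therefore some non-toral index has dimension $2$, and each such index lies in a triple.

\case{A. An index $k$ with $d_k=2$ lies in two triples.} The edges of the face $c_k=-1$ of $\F$ have orthogonal ends. So a neighbour of $\wt{m|kl}$ in this face is some $\wt{m|kp}$ with $d_m=2$, or some $\wt{p|kl}$ with $d_l=2$. The corresponding directions must generate the direction $e_l-e_m$ towards $\wt k$. Hence both kinds occur, with the same $p$.

Repeating the argument at $\wt{p|km}$, and then with $m$ in place of $k$, and using (F3), we find that $k,l,m,p$ all have dimension $2$ and that any three of them form a triple. By (F3) no other triple contains two of them. So all neighbours of $\wt{m|kl}$ in $\F$ involve only these four indices, and there are no other non-toral indices.

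A toral index would be thin, by (F2), and its summand would act on each of the four planes $\p_j$ by a rotation with some speed $\gamma_j$. The bracket is an isomorphism $\p_m\otimes\p_l\to\p_k\oplus\p_p$ commuting with this action. So $\gamma_k^2+\gamma_p^2=2(\gamma_m^2+\gamma_l^2)$. By symmetry all speeds vanish, which is absurd. Hence $d=(2,2,2,2)$.

Some element of $\N$ is orthogonal to a vertex, and so has a positive coordinate. We may assume that $t=\max_{\N}c_4>0$. The face $c_4=1$ is a triangle that misses $\BB$. So $t<1$, and the part of $f$ on this face is $X_4y_1y_2y_3\sum_{a\le3}\kappa_aX_a$ with all $\kappa_a\neq0$.

Write the part of $f$ with $c_4=s$ as $X_4^s(y_1y_2y_3)^{2s-1}R_s(y_1,y_2,y_3)$. Then $R_s$ is homogeneous of degree $4-5s$. Its exponents are at most $2-2s$, because $c_a\ge-1$ on $\Pi$. Pairing this part with the top face under $B$ gives a monomial times $\partial R_s$, where $\partial=\sum\kappa_a\,\partial/\partial y_a$.

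By Lemma \ref{res}(ii), $\partial R_t=0$. So $R_t$ is a polynomial, of degree at most $1$ in each variable, and hence of total degree at most $1$. Degree $1$ would give $t=3/5$ and an exponent $1>2-2t$. So $t=4/5$, and the only exponent at this level is the timelike vector $\frac15(-3,-3,-3,4)$. Its square can be cancelled only if $\partial R_{3/5}$ is a nonzero constant. This again needs an exponent $1>4/5$, a contradiction.

\case{B. Each non-toral index of dimension $2$ lies in exactly one triple.} Take a triple $\{k,m,l\}$ with $2=d_k\le d_m\le d_l$. It is spacelike, so $d_m\le3$. No weight of $\F$ is orthogonal to $\wt{l|km}$, so this vertex has at most two edges in $\F$. Hence $k,m,l$ are the only non-toral indices, and $|c_k|,|c_m|\le1$ on $\F$.

Suppose that $\C\cap\F$ has points with $-1<c_k<1$, and let $t$ be the least such value of $c_k$. As $S$ has no terms of $X_k$-degree $t-1$, Lemma \ref{chord} applies to the edge $c_k=-1$ and the part of $f_\F$ at level $t$. In the coordinates $(c_k,c_m,c_l)$ we must have $b=(t,1,-2-t)$ and $b'=(t,-1,-t)$. Subtracting the two orthogonality conditions gives $t=-1$, a contradiction.

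In particular $\wt{m|ll}\notin\W$. So $\F$ contains no loop and is a triangle. Lemma \ref{chord} shows likewise that $\C\cap\F$ has no point with $-1<c_m<1$. Hence $\C\cap\F$ consists of the three vertices.

Let $o\ge0$ be the least value on $\N$ of the sum of the toral coordinates, and let $\N_0$ be the subset where it is attained. For $a=k,m,l$ put $t_a=\max_{\N_0}(-c_a)$. Then $t_a<d_a$, since $\N\subset\BB$. Apply Lemma \ref{res}(ii) to a functional that first minimises the toral sum, then minimises $c_k$, and is otherwise generic in the toral coordinates. Lemma \ref{chord} gives $b,b'\in\N_0$, and adding their orthogonality conditions yields
\[
2t_k/d_k+h(1/d_m+1/d_l)=2 .
\]
Since $h\ge2$ and the triple is spacelike, $t_k<1$. In the same way $t_m,t_l<1$. But $b_m\ge b_m'+2\ge2-t_m$, so
\[
-1=o+b_k+b_m+b_l\ge o+2-t_k-t_m-t_l>-1 .
\]
This contradiction proves the proposition.
\end{proof}

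\section{\bf Listing of the Small Solutions}

\begin{prop}\label{small}
If all elements of $\C$ are small, then $f$ is one of the entries of Theorem \ref{A} other than $(3)$.
\end{prop}

The proof occupies this section. Let $\alpha_k$, $\gamma_{ik}$ and $t_{i;jk}$ be the coefficients in $f$ of $y_k$, $X_iy_k^2$ and $X_iy_jy_k$ ($j\ne k$). Put $\sigma_{ijk}=1/d_i+1/d_j+1/d_k$. Call a monomial \emph{even} if it is a monomial in the $X_i^{\pm2}$, and \emph{odd} otherwise. Equation \eqref{main} says that all odd monomials of $B(f,f)$ cancel, and that
\begin{align}
A_{\wt{i|kk}}&=\gamma_{ik}^2(1-1/d_i-4/d_k),\label{E3}\\
A_{\wt{i|jk}}&=t_{i;jk}^2(1-\sigma_{ijk})+2\gamma_{ij}\gamma_{ik}(1-1/d_i),\label{E2}\\
A_{\wt k}&=\alpha_k^2\Big(1-\frac1{d_k}\Big)+2\sum_i\alpha_i\gamma_{ik}\Big(1+\frac1{d_i}\Big)+2\sum_{\{m,l\}}t_{m;kl}t_{l;km}\Big(1+\sigma_{klm}-\frac2{d_k}\Big).\label{E1}
\end{align}
So if $\gamma_{ik}\neq0$ and $d_k\le4$, then $\wt{i|kk}$ is a weight and (F2) applies. Likewise any exponent of type II or III involving a thin index is a weight, and obeys the partner rule.

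For an index $k$ write
\[
f=y_k^2\Gamma_k+y_k\Psi_k+f_0+X_k\Phi_k,\qquad\Gamma_k=\sum_{m\in M}\gamma_{mk}X_m,
\]
with all $\gamma_{mk}\ne0$ and with $\Psi_k,f_0,\Phi_k$ independent of $X_k$. If $|M|\ge2$, the coefficient of $X_mX_{m'}y_k^4$ gives $d_k=4$. The coefficients of $y_k^3$, $y_k^2$ and $y_k$ give
\begin{gather}
B(\Gamma_k,\Psi_k)-2\Gamma_k\Psi_k/d_k=0,\label{K3}\\
B(\Psi_k,\Psi_k)-\Psi_k^2/d_k+2B(\Gamma_k,f_0)\ \text{ is even},\label{K2}\\
B(\Psi_k,f_0)+B(\Gamma_k,\Phi_k)+2\Gamma_k\Phi_k/d_k=0.\label{K1}
\end{gather}

We use the following \emph{degree rule}, obtained by looking at top terms. If $p\neq0$ and $B(\Gamma_k,p)+\epsilon\Gamma_kp=0$, then $p$ has degree $(1+\epsilon)d_m$ in $X_m$ for each $m\in M$. It applies separately to each \emph{part} of $p$, meaning the sum of the terms that contain a given monomial in the variables outside $M$.

\case{A. Some $k$ has $\Gamma_k\neq0$ and $\Psi_k=0$.} By \eqref{K1} and the degree rule, $\Phi_k=0$. So $k$ lies in no triple, and \eqref{K2} says that $B(\Gamma_k,f_0)$ is the positive constant $A_{\wt k}/2$.

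Let $M=\{1\}$. Every term of $f_0$ other than $\alpha_1y_1$ has degree $d_1$ in $X_1$, and $\alpha_1\gamma_{1k}>0$. If $d_1\ge2$ we obtain entry (2). If $d_1=1$, then $f=\alpha_1y_1+X_1\Phi_1$. No weight has a positive entry at another index, so there are no triples, and we obtain entry (4).

Let $|M|\ge2$, so $d_k=4$. Rescale so that $\Gamma_k=\sum_MX_m$, and let $p$ be the part of $f_0$ involving only $M$. Any other part can be nonzero only if every $m\in M$ is thin and every $X_m$ occurs in that part.

The constant term shows that $\alpha_m\neq0$ for some $m\in M$. For each $l\in M$, the top terms in $X_l$ give two possibilities. Either $l$ is thin and $X_l$ occurs in $p$, or $p$ has degree $-1$ in $X_l$ with top term $\alpha_ly_l$. The second is possible only for $l=m$.

Suppose that it holds for $m$. Then $p=\alpha_my_m+y_m^2\sum_{l\neq m}\gamma_{lm}X_l$ with all $\gamma_{lm}\ne0$. So $m$ is not thin and $f_0=p$. The coefficient of $X_ly_m$ in $B(\Gamma_k,p)$ gives $\gamma_{lm}=-\alpha_m/(1+2/d_m)$ for each $l$. The coefficient of $X_lX_{l'}y_m^2$ then gives $|M|=2$. Equation \eqref{K3} for the index $m$ gives $d_m=2$. This is entry (6).

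Otherwise all of $M$ is thin and $p$ has a term $X_iy_jy_l$. For a fourth index $a\in M$, the coefficient of $X_aX_iy_jy_l$ would give $t_{a;jl}\neq0$, against the partner rule. So $M=\{i,j,l\}$. By the partner rule, any other part of $f_0$ has the form $y_ay_b\sum_Mc_mX_m$. Then $c_m+c_{m'}=0$ for all $m\ne m'$, so the part vanishes. The coefficient of $X_iy_j$ gives $\alpha_j=-2t_{i;jl}$, and similarly for all permutations. The constant term gives $\alpha_j>0$. This is entry (7).

\smallskip
\emph{From now on $\Psi_k\ne0$ whenever $\Gamma_k\ne0$.}

\case{B. If $\Gamma_k\neq0$ then $d_k=2$.} Suppose $d_k\ge3$. By \eqref{K3}, each $m\in M$ has $d_m(1-2/d_k)=1$, and $X_m$ occurs in each nonzero part of $\Psi_k$. So $(d_m,d_k)$ is $(2,4)$ or $(3,3)$.

Let $M=\{i\}$. Then $\Psi_k=X_i\ell$, with $\ell\ne0$ linear in the $y$'s. By \eqref{E1}, $\alpha_i\neq0$. By \eqref{K2}, every other term of $f_0$ contains $X_i$. If $\Gamma_i\ne0$, then \eqref{K3} for $i$ and $\alpha_i\neq0$ force $d_i=2$, with a thin source. But the only possible source is $k$. So $\Gamma_i=0$ and $\Psi_i=\alpha_i+X_k\ell'$ with $\ell'$ linear, and \eqref{K2} for $i$ gives $\ell'=0$. The terms of \eqref{K1} free of $X_i$ now give $\alpha_i\ell=0$, a contradiction.

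Let $|M|\ge2$, so $d_k=4$ and all $d_m=2$. Rescale so that $\Gamma_k=\sum_MX_m$. A nonzero part of $\Psi_k$ involving an index $l\notin M$ has the form $y_l\sum_Mc_mX_m$, and \eqref{K3} gives $c_{m'}=-c_m\neq0$ for $m\ne m'$. By \eqref{E2}, $\wt{l|km}\notin\W$. So $\wt{m|kl}\notin\W$, which means $\gamma_{ml}=-c_m^2(\frac14-\frac1{d_l})$. The coefficient of $X_mX_{m'}y_k^2y_l^2$ gives
\[
\big(\tfrac34-\tfrac1{d_l}\big)+2\big(\tfrac14-\tfrac1{d_l}\big)=0,
\]
which is impossible. Hence $\Psi_k$ involves only $M$.

Each $m\in M$ therefore has $t_{m;km'}\neq0$ for some $m'\in M$, and \eqref{E2} gives $t_{k;mm'}\ne0$. By (F2), $|M|\le3$. If $|M|=3$, then after relabelling $t_{k;12}t_{k;13}\neq0$, and $X_k^2y_1^2y_2y_3$ does not cancel. If $M=\{1,2\}$, then $t_{1;2k}\neq0$, and \eqref{K3} gives $\alpha_k\neq0$. The coefficient of $X_1y_2y_k^2$ gives $\alpha_2\neq0$, and then $X_1y_2^2y_k$ does not cancel. This proves the claim.

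\case{C. The functions $\Psi_k$ for $d_k\geq2$.} All loops now have thin sources, so $\wt k\in\W$ whenever $d_k\ge2$. The last term of \eqref{E2} vanishes. Hence $t_{i;jk}\neq0$ implies $\sigma_{ijk}\ge1$. If $\sigma_{ijk}>1$, the three coefficients of the triple have the same nonzero modulus.

Fix $k$ with $d_k\ge2$, and write $\Gamma_k=\gamma X_i$, allowing $\gamma=0$. If $\gamma\ne0$, then \eqref{K3} and \eqref{K2} show:
\begin{equation}\label{inv}
\text{$\Psi_k$ does not involve $i$, and every term of $f$ involves $k$ or $i$.}
\end{equation}
Say that $m\to l$ is an \emph{arc} at $k$ if $t_{m;kl}\neq0$. The coefficient of $X_my_l$ in \eqref{K2} gives
\begin{equation}\label{star}
\Big(1-\frac1{d_k}\Big)\alpha_kt_{m;kl}+\sum_p\Big(1-\frac1{d_k}+\frac1{d_p}\Big)t_{m;kp}t_{p;kl}+2\gamma\,t_{m;il}=0 .
\end{equation}
The quartic terms of \eqref{K2} give two further rules. Two arcs with a common tail or a common head $p$ force $d_k=d_p=2$. Two arcs $m\to l$ and $m'\to l'$ on four distinct indices force the arcs $m\to l'$ and $m'\to l$.

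Let $d_k\ge3$, and suppose there is an arc $m\to l$. These rules and \eqref{star} leave only the arcs $m\to l$ and $l\to m$, and give $\alpha_k=0$. By \eqref{E1} both arcs occur.

If $\sigma_{ijk}=1$, at least two of the three dimensions exceed $2$. So in every case $t_{i;jk}\ne0$ implies that all three coefficients of $\{i,j,k\}$ are nonzero. For the rest of this section, \emph{triple} means such a set. An index of dimension at least $3$ lies in at most one triple. Moreover:
\begin{equation}\label{dag}
\text{two triples through a non-thin index share a second index, of dimension $2$.}
\end{equation}
Indeed, if $\{k,m,l\}$ and $\{k,m',l'\}$ met only in $k$, the rules would give triples $\{k,m,l'\}$ and $\{k,m,m'\}$ as well, with all five dimensions equal to $2$. This contradicts (F3).

If a non-thin $k$ lies in no triple, then $\Phi_k=0$ and $\Psi_k=\alpha_k\neq0$. So $f_0=0$ by \eqref{K1}, and we obtain entry (1) or (5). We may now assume that every non-thin index lies in a triple.

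\case{D. Some non-thin $k$ lies in two triples.} Call them $\{k,p,m\}$ and $\{k,p,l\}$, so $d_k=d_p=2$.

Suppose first that $\{k,m,l\}$ is also a triple. By \eqref{dag}, $d_m=d_l=2$, and no thin index forms a triple with two of $m,l,p$. Equation \eqref{star} at the index $m$, for $l\to p$, shows that $\{m,l,p\}$ is a triple too. By \eqref{dag}, no other triple contains any of the four indices.

Let $\tau_{abc}$ denote the common modulus of the coefficients of a triple. For every ordering $a,b,c,e$ of the four indices, \eqref{star} gives $|\alpha_a|\tau_{abc}=2\tau_{abe}\tau_{ace}$. So all four moduli equal some $\tau$, and all $|\alpha_a|=2\tau$. The coefficient of $X_ky_my_ly_p$ is then a sum of three terms of equal nonzero modulus, and cannot vanish.

So neither $\{k,m,l\}$ nor $\{p,m,l\}$ is a triple. Equation \eqref{star} at $k$, for $m\to l$, gives a loop $\wt{i|kk}$ and a triple $\{i,m,l\}$. Similarly there is a loop into $p$, and by \eqref{inv} its source is also $i$. By \eqref{dag}, $m$ and $l$ are thin.

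By \eqref{inv}, a term not involving $i$ involves both $k$ and $p$, so it belongs to a triple $\{k,p,a\}$. If $a\neq m$, then $\{i,m,a\}$ is a triple as above, so $a=l$ by the partner rule. By \eqref{star}, $i$ lies in no further triple. There is no further loop, since \eqref{inv} for its target would fail for $X_my_ky_p$.

Rename $(i,m,l,k,p)$ as $(1,2,3,4,5)$. By \eqref{sym}, the three coefficients of $\{1,2,3\}$ equal some $t$. For $a=2,3$ put $u_a=t_{a;45}$ and $v_a=t_{4;a5}=t_{5;a4}=\pm u_a$. The monomials $X_2y_1y_4y_5$, $X_3y_1y_4y_5$, $X_4y_1y_3y_5$ and $y_2y_3$, together with \eqref{star}, give
\begin{gather*}
\alpha_1u_2+2tu_3=\alpha_1u_3+2tu_2=\alpha_1v_3+2tv_2=\alpha_1t+2v_2v_3=0,\\
2t\gamma_{14}=2t\gamma_{15}=-u_2v_3 .
\end{gather*}
After changing the sign of $X_3$ if necessary, we have $u_2=u_3=u$, $v_2=v_3=v$, $\alpha_1=-2t$ and $t^2=v^2$. By \eqref{E1}, $A_{\wt4}=12uv>0$, so $u=v$. Rescaling gives entry (11).

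\case{E. There are non-thin indices, and each lies in exactly one triple.} Let $k$ be non-thin, with triple $\{k,m,l\}$. No other triple contains both $m$ and $l$, by our assumption or by the partner rule. So \eqref{star} gives $\alpha_k=0$. Equation \eqref{K1} becomes
\[
B(t_{m;kl}X_my_l+t_{l;km}X_ly_m,\ f_0)=-2\gamma\,t_{k;ml}X_iy_my_l .
\]

Split the exponents of $f_0$ into maximal strings with step $2(e_l-e_m)$. A string has one or two elements. A single element $c$ that is not a loop would need $c_m/d_m-c_l/d_l$ to equal both $1$ and $-1$. In a string of two, the first element has $(c_m,c_l)$ equal to $(1,-1)$, $(1,-2)$, $(0,-1)$ or $(0,-2)$. The first value gives a second triple through $m$ and $l$. The next two give a loop between $m$ and $l$, against the partner rule. The last gives two loops.

So $f$ consists of the triple and of loops into $k,m,l$, whose sources are thin and lie outside the triple. By \eqref{E1} the three coefficients of the triple have the same sign, and we rescale them to $1$. For a source $a$, the coefficient of $X_ay_ky_my_l$ gives $\sum_j\gamma_{aj}=0$. Each source therefore has at least two targets, so by (F2) there is at most one source. We obtain entries (8) and (9).

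\case{F. All indices are thin.} There are no loops, and each index lies in a triple. Two triples share at most one index. By \eqref{sym}, each triple $T$ has a single coefficient $t_T$.

If there is only one triple, rescale so that $t_T=1$. The coefficient of $y_jy_l$ gives $\alpha_j\alpha_l=-2\alpha_i$. So either all $\alpha_i$ vanish, which is entry (8), or we have entry (10) up to sign changes.

Suppose there are several triples. For disjoint triples $\{i,j,k\}$ and $\{l,m,p\}$, the monomial $X_iX_ly_jy_ky_my_p$ would not cancel. So any two triples meet. Given $\{1,2,3\}$ and $\{1,5,6\}$, the monomial $X_2y_3y_5y_6$ cancels only if, after relabelling, there are also triples $\{2,4,6\}$ and $\{3,4,5\}$.

A fifth triple must meet each of these four exactly once. So it consists of one of the pairs $\{1,4\}$, $\{2,5\}$, $\{3,6\}$ and a new index. Any two such triples meet, so the new index is always the same, and $r=7$. But $\kf=0$, as all summands are thin, and $\g$ has no centre, as no index is flat. There is no semisimple compact Lie algebra of dimension $7$. Hence there are exactly four triples.

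For a triple $\{i,j,k\}$ and $l$ outside it, the coefficient of $X_iy_jy_ky_l$ gives $\alpha_l=0$. The coefficient of $X_2y_3y_5y_6$ gives $t_{123}t_{156}+t_{246}t_{345}=0$, and there are two similar relations. So the four coefficients have equal modulus and negative product. This is entry (12), and Proposition \ref{small} is proved.

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{plane}, every superpotential of scalar curvature type is $2X^df$ with $f$ a solution of \eqref{main}, and conversely. If some triple contains a thin index, or if $P$ has no null vertex, then Propositions \ref{thin}, \ref{nonnull} and \ref{small} place $f$ in the table.

Otherwise $r\ge2$, and by Proposition \ref{maximal} one of the hypotheses of Theorem \ref{DW} holds. Three of the four sets listed there consist of small vectors, and Proposition \ref{small} applies. For the set $\{\wt2,(2,-3)\}$, the two coefficients have opposite signs because $A_{\wt{1|22}}<0$. This is entry (3).
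\end{proof}

\section{\bf Application to the Exceptional Aloff--Wallach Spaces}

On $N_{k,l}={\rm SU}(3)/{\rm U}(1)_{kl}$ consider the four-parameter family of metrics that are diagonal with respect to the three root planes $\p_1,\p_2,\p_3$ and the line $\p_4$ tangent to the maximal torus. Its Ricci-flat system has a superpotential of scalar curvature type, associated with ${\rm Spin}(7)$ holonomy (see \cite{C4}, \cite{KY} and \cite[Section 7]{DW3}). For $N_{1,1}$ and $N_{1,-1}$ the isotropy representation has multiplicities, and uniqueness is left open in \cite[Section 7]{DW3}.

\begin{cor}
For every Aloff--Wallach space, including $N_{1,1}$ and $N_{1,-1}$, the superpotential of scalar curvature type on the diagonal family is unique up to an additive constant, an overall sign, and the substitution $X_4\mapsto-X_4$ in $f$.
\end{cor}

\begin{proof}
Let $K$ be generated by ${\rm U}(1)_{kl}$ and the elements of order $5$ in the maximal torus. The four summands are then irreducible and pairwise inequivalent under $K$. So the invariant metrics on ${\rm SU}(3)/K$ form exactly the diagonal family, with the same scalar curvature function.

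Here $d=(2,2,2,1)$ and $\{1,2,3\}$ is a triple, so only entry (9) of Theorem \ref{A} can occur. By \eqref{E2} and \eqref{E1}, $S$ determines the three coefficients of the triple up to a common sign. In the normal form, \eqref{E3} determines each $\gamma_j^2$. The relation $\sum\gamma_j=0$ then determines the $\gamma_j$ up to a common sign.
\end{proof}

\end{document}
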